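\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lam}{\lambda}
\newcommand{\Ah}{\widehat{A}}

\title[Leading coefficients of stretched Littlewood--Richardson polynomials]
{Positivity of arbitrarily many leading coefficients of\\
stretched Littlewood--Richardson and Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

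\begin{document}
\begin{abstract}
King, Tollu and Toumazet conjectured that the polynomials
$c^{t\nu}_{t\lam,t\mu}$ and $K_{t\lam,t\mu}$ have nonnegative coefficients in
$t$. For partitions with at most $r$ parts their degree is at most
$D=\binom{r-1}{2}$, and the strongest result known in every rank covers the
four coefficients of $t^{D},\dots,t^{D-3}$. We prove the conjecture for a
number of leading coefficients that tends to infinity with the rank, with no
condition on the partitions. For Littlewood--Richardson coefficients we reach
$t^{D-k}$ for all $k\le c\log r/\sqrt{\log\log r}$, and we identify these
coefficients asymptotically with derivatives of the hive volume. For Kostka
numbers we reach all $k\le r/80$. This linear order cannot be improved without
proving the whole conjecture for Kostka numbers. The proofs study the Todd
class of a moduli space of flags. The main new tool is a two-sided bound for
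the characteristic numbers of a vector bundle that is close to semistable on
every curve. No computer calculation is involved.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge3$ and put $D=\binom{r-1}{2}$. Throughout, partitions have at most $r$
parts. Given $\lam,\mu,\nu$ with $|\lam|+|\mu|=|\nu|$, the stretched
Littlewood--Richardson (LR) coefficient
\[
  P^{\nu}_{\lam\mu}(t)=c^{t\nu}_{t\lam,t\mu}\qquad(t=1,2,\dots)
\]
is a polynomial of degree at most $D$ \cite{DW,Rassart}. It counts the lattice
points in the dilates of the hive polytope of Knutson and Tao \cite{KT}, and its
degree is $D$ exactly when that polytope is full-dimensional. Stretched Kostka
numbers $K_{t\lam,t\mu}$ are a special case, with the same $r$:
\begin{equation}\label{eq:kostka}
  K_{\lam,\mu}=c^{\beta}_{\alpha\lam},\qquad
  \alpha_a=\mu_{a+1}+\dots+\mu_r,\quad \beta_a=\mu_a+\dots+\mu_r .
\end{equation}

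\begin{conjecture}[King--Tollu--Toumazet \cite{KTT04}]\label{conj:ktt}
The polynomials $P^{\nu}_{\lam\mu}(t)$, and in particular the polynomials
$K_{t\lam,t\mu}$, have nonnegative coefficients.
\end{conjecture}

The conjecture holds when $c^{\nu}_{\lam\mu}\le2$ \cite{KT,KTW,Ikenmeyer}.
Computer-assisted proofs were given by Ferudun \cite{Ferudun} for $r\le5$ and by
Ghodsi \cite{Ghodsi} for $r\le7$, $|\nu|\le30$. Garber, Pak and Slonim
\cite{GPS} settled the companion finiteness conjecture for Kostka numbers, and
they list positivity as unresolved even in that case. Leading coefficients of a
related family, the Birkhoff polytopes, are the subject of \cite{LiuTang}.

The closest earlier result is \cite[Theorem~4]{Ferudun}: in every rank, the top
four coefficients of a full-dimensional hive polytope are positive. Its proof
shows that each face of codimension at most three has a positive weight in the
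Berline--Vergne formula. The same paper exhibits a face of codimension five
with negative weight, so this method cannot reach codimension five.

We show that every fixed codimension can be reached in large rank.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If
\[
  0\le k\le c\,\frac{\log r}{\sqrt{\log\log r}},
\]
then the coefficient of $t^{D-k}$ in $P^{\nu}_{\lam\mu}(t)$ is nonnegative for
all $\lam,\mu,\nu$ with at most $r$ parts. It is positive if the hive polytope
is full-dimensional.
\end{theorem}

For Kostka numbers the range is much longer.

\begin{theorem}\label{thm:kostka}
If $0\le k\le r/80$, then the coefficient of $t^{D-k}$ in $K_{t\lam,t\mu}$ is
nonnegative for all $\lam,\mu$ with at most $r$ parts. It is positive if the
degree is $D$.
\end{theorem}

Theorem~\ref{thm:main} comes from a formula for the coefficients that is uniform
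in the partitions. Let $V=[t^{D}]P^{\nu}_{\lam\mu}$ be the volume of the hive
polytope. It extends to a function of real $(\lam,\mu,\nu)$ of class $C^{r-3}$
(Lemma~\ref{lem:volume}). Put $\rho_a=\frac{r+1}{2}-a$, and let
$\partial_\rho$ be the derivative in the direction $(\rho,\rho,\rho)$.

\begin{theorem}\label{thm:expansion}
There are absolute constants $c_1,C_1>0$ such that, for all large $r$, all
$0\le k\le c_1\log r$ and all $\lam,\mu,\nu$,
\[
  \Bigl|\,k!\,[t^{D-k}]P^{\nu}_{\lam\mu}-\partial_\rho^{k}V\Bigr|
  \ \le\ C_1\,\frac{k^{2}\log\log r}{(\log r)^{2}}\;\partial_\rho^{k}V .
\]
Moreover $\partial_\rho^{k}V\ge0$, with strict inequality wherever $V>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:expansion}]
Take $c$ so small that $C_1c^{2}\le\frac12$, that the stated range lies in
$k\le c_1\log r$ for large $r$, and that it contains only $k=0$ for the
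finitely many other $r$. The case $k=0$ is trivial. In the remaining cases
$k!\,[t^{D-k}]P^{\nu}_{\lam\mu}\ge\frac12\partial_\rho^kV$.
\end{proof}

The error in Theorem~\ref{thm:expansion} is a sum of characteristic numbers of
a vector bundle, and we bound these by a general inequality. Let $E$ be a
bundle of rank $r$ on a complex projective variety $Z$. By a \emph{curve in
$Z$} we mean a morphism $C\to Z$ from a smooth connected projective curve. List
the Harder--Narasimhan slopes of $E|_C$ with multiplicity and subtract their
mean. This gives a vector $\xi=\xi(C)$ with $\xi_1\ge\dots\ge\xi_r$. Put
\[
  \|\xi\|=\sum_{a<a'}(\xi_a-\xi_{a'}),\qquad
  \Phi(x)=\prod_{a<a'}\frac{\sinh\bigl((x_a-x_{a'})/2\bigr)}{(x_a-x_{a'})/2},
\]
and let $\Ah_m$ be the part of degree $m$ of $1/\Phi$. It vanishes for odd $m$.
We write $\Ah_m(E)$ for its value at the Chern roots of $E$.

\begin{theorem}\label{thm:bundle}
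There are absolute constants $n_0,C_0$ with the following property. Let $Z$ be
a smooth projective variety of dimension $n$, where $n_0\le n\le\sqrt r$. Let
$E$ be a bundle of rank $r$ on $Z$, and let $Y$ be a rational divisor class
with $Y\cdot C\ge\|\xi(C)\|/8$ for every curve $C$ in $Z$. Then
\[
  \bigl|\Ah_m(E)\cdot Y^{n-m}\bigr|\ \le\
  \Bigl(\frac{C_0}{\log n}\Bigr)^{m}(\log\log n)\;Y^{n}
  \qquad(1\le m\le\log n).
\]
\end{theorem}

Two points about the proofs may help the reader. First, we never look at faces
of the hive polytope. We use a moduli space of flags, whose Todd class is
$e^{h}/\Phi$ with $2h$ the anticanonical class. The large rank enters through
the fact that $h$ is nef, with room to spare, outside a set of codimension
about $r/4$ (Section~\ref{sec:nef}). Second, the two ranges differ for a
geometric reason. In the Kostka case the universal bundle is a sum of line
bundles, and a short induction writes the Todd class in terms of nef divisors
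(Section~\ref{sec:kostka}). In the LR case no such splitting is available, and
Theorem~\ref{thm:bundle} takes its place (Sections~\ref{sec:bundle}
and~\ref{sec:expansion}).

Several ingredients are known. The moduli spaces are those of Klyachko
\cite{Klyachko}. The relation between LR coefficients and the volume at
$\rho$-shifted weights, and the smoothness of the volume, were studied by
Coquereaux, McSwiggen and Zuber \cite{CZ,CMZ,McSwiggen}. We pass from generic to
arbitrary partitions by the limiting argument of \cite[\S7]{Ferudun}. The count
of sections in Section~\ref{sec:bundle} follows the idea behind Bogomolov's
inequality and the Le~Potier--Simpson estimate \cite[Ch.~3]{HL}.

We do not decide Conjecture~\ref{conj:ktt} itself. Section~\ref{sec:frontier}
shows that doing so is equivalent to going beyond a linear range.

\section{The moduli space and the Riemann--Roch formula}\label{sec:prelim}

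Let $\ft=\{x\in\R^{r}:\sum x_a=0\}$. The \emph{gaps} of $x$ are the numbers
$x_a-x_{a+1}$; all gaps of $\rho$ equal $1$. For a decreasing $\xi\in\ft$ we have
\begin{equation}\label{eq:norm}
  \|\xi\|=2\sum_a\rho_a\xi_a=\sum_{p=1}^{r-1}p(r-p)(\xi_p-\xi_{p+1}),\qquad
  \xi_1-\xi_r\le\frac{\|\xi\|}{r-1},\qquad
  \sum_a|\xi_a|\le\frac{2\|\xi\|}{r}.
\end{equation}
The last inequality follows from $\xi_a=\frac1r\sum_{a'}(\xi_a-\xi_{a'})$.

Let $\mathrm{Fl}$ be the variety of complete flags in $\C^{r}$. We treat two
cases together.
\begin{itemize}
\item[(LR)] The datum is $(\lam,\mu,\nu)$, of size $\sigma=|\nu|$. Put $f=3$ and
$G=\mathrm{PGL}_r$. Let $b=(b^1,b^2,b^3)$ be the projection to $\ft^{3}$ of
$\bigl(\lam,\mu,(-\nu_r,\dots,-\nu_1)\bigr)$. The datum is \emph{generic} if all
gaps of $b$ are positive and $\sum_j\sum_{a\in I_j}b^j_a\ne0$ whenever
$0<|I_1|=|I_2|=|I_3|<r$. Every subspace of $\C^r$ is called \emph{admissible}.
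\item[(K)] The datum is $(\lam,\mu)$, of size $\sigma=|\lam|=|\mu|$. Put $f=1$,
and let $G$ be the diagonal torus of $\mathrm{PGL}_r$. Let $b$ be the projection
of $\lam$ to $\ft$. The datum is \emph{generic} if all gaps of $b$ are positive
and $\sum_{a\in I}\lam_a\ne\sum_{a\in J}\mu_a$ whenever $0<|I|=|J|<r$. Only
coordinate subspaces are \emph{admissible}.
\end{itemize}
Let $a_j$ be the coefficient of $t^{j}$ in the stretched polynomial. It is
homogeneous of degree $j$ in the datum, so it is defined for rational data. A
datum is \emph{feasible} if the polynomial is not zero.

\begin{lemma}\label{lem:limit}
Each $a_j$ is continuous on the set of rational feasible data, and the generic
data are dense in that set.
\end{lemma}

\begin{proof}
By \cite{Rassart}, in the form used in \cite[\S7]{Ferudun}, the feasible
triples are covered by finitely many closed cones, on each of which
$c^{\nu}_{\lam\mu}$ is a polynomial in $(\lam,\mu,\nu)$. On such a cone $a_j$ is
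the homogeneous part of degree $j$ of that polynomial. This gives continuity in
case (LR), and \eqref{eq:kostka} gives it in case (K). In both cases the
feasible data are the rational points of a full-dimensional convex polyhedral
cone, and genericity removes finitely many hyperplanes.
\end{proof}

Fix a generic feasible datum. By the Borel--Weil theorem, the stretched
polynomial counts $G$-invariant sections of the powers of an ample line bundle
on $X=\mathrm{Fl}^{f}$. In case (K) the linearization is twisted by $\mu$. We
recall the standard description of the quotient \cite{Klyachko,MFK}. The
Hilbert--Mumford criterion imposes one linear inequality on the datum for each
admissible subspace, and genericity says that none of these is an equality.
Hence semistable points are stable, and they have trivial stabilizer in $G$.
The quotient $M$ is a smooth projective variety of dimension $D$. It does not
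change when the datum moves without crossing one of the excluded hyperplanes.

The trivial bundle $\C^{r}$, tensored with the dual of the line in the first
flag, descends to a bundle $E$ on $M$. This bundle carries $f$ complete flags of
subbundles $F^{j}_a$. For $y\in\ft^{f}$ put
\[
  x^{j}_a=\tfrac1r\,c_1(E)-c_1(F^{j}_a/F^{j}_{a-1}),\qquad
  [y]=\sum_{j,a}y^{j}_a\,x^{j}_a,\qquad h=[\rho].
\]
Here and below, $\rho$ also denotes $(\rho,\dots,\rho)\in\ft^f$. In case (K) the
bundle $E$ is a sum of coordinate line bundles $E_a$, and we put
$\tau_a=\frac1rc_1(E)-c_1(E_a)$. The ample class induced on $M$ is $L=[b]$ in
case (LR), and $L=[b]-\sum_a\mu_a\tau_a$ in case (K).

\begin{lemma}\label{lem:rr}
Let $\Theta_k=\sum_{m=0}^{k}\Ah_m(E)\,h^{k-m}/(k-m)!$. Then
\[
  a_{D-k}=\frac{1}{(D-k)!}\int_M\Theta_k\,L^{D-k}.
\]
\end{lemma}

\begin{proof}
For large divisible $t$ the stretched polynomial equals $h^0(M,tL)=\chi(M,tL)$.
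By Hirzebruch--Riemann--Roch it suffices to show that the Todd class of $M$ is
$e^{h}/\Phi(E)$. The tangent bundle of the $j$th flag variety has Chern roots
$x^{j}_a-x^{j}_{a'}$ for $a<a'$, so its Todd class is
$\exp(\sum_a\rho_ax^{j}_a)/\Phi(E)$. The tangent bundle of $M$ is the sum of
these $f$ bundles modulo the adjoint bundle. The adjoint bundle is trivial in
case (K). In case (LR) it is the bundle of traceless endomorphisms of $E$, with
Todd class $\Phi(E)^{-2}$.
\end{proof}

The next lemma concerns case (LR). We regard $V=a_D$ as a function of $b$, and
call $b$ \emph{dominant} if its gaps are nonnegative. We let $x^{j}_a$ act on
functions of $b$ as the derivative along the projection of the $a$th basis
vector to the $j$th copy of $\ft$. Then $[y]$ acts as the derivative along $y$,
and $h$ acts as $\partial_\rho$. The operator $\Ah_m$ is taken in the variables
$x^{1}_a$.

\begin{lemma}\label{lem:volume}
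\leavevmode
\begin{enumerate}
\item $V$ is the restriction of a function of class $C^{r-3}$ on $\ft^{3}$.
\item If $q\le r-3$ and at least $q$ gaps of a dominant $b$ vanish, then all
derivatives of $V$ of order less than $q$ vanish at $b$.
\item Let $b$ be generic and let $\Gamma$ be a homogeneous polynomial of degree
$m\le D$ in the $x^{j}_a$. Then $(\Gamma V)(b)=\int_M\Gamma L^{D-m}/(D-m)!$ if
$b$ is feasible, and $(\Gamma V)(b)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking leading terms in Steinberg's formula \cite{Steinberg} gives
\[
  V=\sum_{w,w'\in S_r}\sgn(ww')\,v(w\lam+w'\mu-\nu),
\]
where $v$ is the leading term of Kostant's partition function. This $v$ is the
truncated power spline of the positive roots. Such a spline is of class
$C^{s-2}$, where $s$ is the least number of vectors whose removal leaves a
nonspanning set \cite{BHR}. Here $s$ is the edge connectivity $r-1$ of the
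complete graph. This proves (1).

The formula is antisymmetric in $\lam$, so $V=0$ when a gap of $b^1$ vanishes.
On the dominant cone $V$ is symmetric in $b^1,b^2,b^3$, so it vanishes on every
facet of that cone. Use the gaps as coordinates. A partial derivative of order
less than $q$ omits one of the $q$ vanishing gaps. It is therefore tangent to a
facet through $b$, which proves (2).

For (3), Lemma~\ref{lem:rr} gives $V(b')=\int_M[b']^{D}/D!$ for all $b'$ near a
generic feasible $b$, and we differentiate. Near an infeasible $b$ the function
$V$ is zero.
\end{proof}

\section{Nef classes on complete intersections}\label{sec:nef}

\begin{lemma}\label{lem:nef}
Let $r\ge8$ and $1\le n\le(r-1)/4$, and fix a generic feasible datum. There is a
smooth subvariety $Z\subset M$ of dimension $n$, whose class is a positive
multiple of $L^{D-n}$, such that the following hold for every curve $C$ in $Z$.
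\begin{enumerate}
\item $h\cdot C\ge\|\xi(C)\|/4$.
\item $[y]\cdot C\ge\|\xi(C)\|/8$ whenever the gaps $g^{j}_a$ of $y\in\ft^{f}$ are
nonnegative and $\sum_{j,a}|g^{j}_a-1|\le r/8$.
\item $(h-L/2\sigma)\cdot C\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point of $X$, a subspace $S$ of dimension $p$ with $0<p<r$, and
$y\in\ft^f$ with gaps $g^j_a$, put
\[
  w_y(S)=\sum_{j,a}g^{j}_a\Bigl(\dim(F^{j}_a\cap S)-\frac{ap}{r}\Bigr).
\]
Each bracket has absolute value at most $p(r-p)/r$.

Suppose that $\dim(F^j_a\cap S)$ jumps at the set of indices $I$. The $j$th flag
then contributes $\sum_{a\in I}\rho_a$ to $w_\rho(S)$, and the corresponding
Schubert cell has codimension $\sum_{a\in I}\rho_a+p(r-p)/2$. In case (K) there
are finitely many admissible subspaces. In case (LR) there are three flags, and
$S$ moves in a Grassmannian of dimension $p(r-p)$. So in both cases the points
of $X$ having an admissible subspace in a given position form a set of
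codimension at least $w_\rho(S)+p(r-p)/2$.

It follows that, outside a closed invariant set of codimension greater than
$(r-1)/4$, every admissible $S$ satisfies
\begin{equation}\label{eq:good}
  w_\rho(S)\le-p(r-p)/4 .
\end{equation}
Let $Z$ be the intersection of $D-n$ general members of a very ample multiple of
$L$. It is smooth, and it misses the image of the exceptional set.

Let $C$ be a curve in $Z$. For each $p$ with $\xi_p>\xi_{p+1}$, let $S_p$ be the
term of rank $p$ in the Harder--Narasimhan filtration of $E|_C$. In case (K) it
is a sum of some of the $E_a$, so its fibres are admissible in both cases. The
filtration induced on $F^j_a$ has graded pieces contained in those of $E|_C$,
which are semistable. Summation by parts therefore gives
\[
  \deg F^{j}_a-\frac ar\deg E\ \le\
  \sum_p(\xi_p-\xi_{p+1})\Bigl(\rk(F^{j}_a\cap S_p)-\frac{ap}{r}\Bigr).
\]
The left side is $-(x^j_1+\dots+x^j_a)\cdot C$. Multiply by $g^{j}_a\ge0$ and add:
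\[
  [y]\cdot C\ \ge\ -\sum_p(\xi_p-\xi_{p+1})\,w_y(S_p),
\]
where $w_y$ is evaluated at a general point of $C$. Now \eqref{eq:good} and
\eqref{eq:norm} give (1). They also give (2), because the hypothesis on $y$
implies $w_y(S)\le w_\rho(S)+p(r-p)/8$.

The gaps of $b$ add up to at most $2\sigma$, so (2) applies to
$y=\rho-b/2\sigma$. This proves (3) in case (LR). In case (K) the numbers
$-\tau_a\cdot C$ are a permutation of the $\xi_a$. The extra term
$\sum\mu_a\tau_a/2\sigma$ thus has degree at most $\|\xi\|/r\le\|\xi\|/8$ in
absolute value, and (3) follows again.
\end{proof}

Products of nef classes have nonnegative degree, so part (3) implies
\begin{equation}\label{eq:big}
  \int_Mh^{k}L^{D-k}\ \ge\ (2\sigma)^{-k}\int_ML^{D}=(2\sigma)^{-k}D!\,a_D
  \qquad\bigl(0\le k\le(r-1)/4\bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:kostka}}\label{sec:kostka}

We may assume $1\le k\le r/80$. Take a generic feasible datum in case (K), and
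let $Z$ be given by Lemma~\ref{lem:nef} with $n=k$. Let $\cN\subset H^{*}(Z,\R)$
be the convex cone generated by all products of nef classes, including the
empty product. It is closed under multiplication. Write $\alpha\preceq\beta$ if
$\beta-\alpha\in\cN$, and $|\alpha|\preceq\beta$ if $\pm\alpha\preceq\beta$. The
identity
\[
  2(\beta\beta'\pm\alpha\alpha')
  =(\beta+\alpha)(\beta'\pm\alpha')+(\beta-\alpha)(\beta'\mp\alpha')
\]
shows that $|\alpha|\preceq\beta$ and $|\alpha'|\preceq\beta'$ imply
$|\alpha\alpha'|\preceq\beta\beta'$.

Put $\delta=8h/r$. For a sign vector $\epsilon\in\{\pm1\}^{r}$ put
$\tau(\epsilon)=\sum_a\epsilon_a\tau_a$. On every curve in $Z$,
\eqref{eq:norm} and Lemma~\ref{lem:nef}(1) give
\[
  |\tau(\epsilon)\cdot C|\le\sum_a|\xi_a|\le\delta\cdot C .
\]
Thus $|\tau(\epsilon)|\preceq\delta$. For $m\ge2$, choose
$\epsilon^{1},\dots,\epsilon^{m-1}$ independently and uniformly, and let
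$\epsilon^{m}$ be their coordinatewise product. The average of
$\tau(\epsilon^{1})\cdots\tau(\epsilon^{m})$ is the power sum
$p_m=\sum_a\tau_a^{m}$. Hence $|p_m|\preceq\delta^{m}$. Since $p_0=r$ and
$p_1=0$, for even $m\ge2$ we obtain
\[
  \Bigl|\sum_{a<a'}(\tau_a-\tau_{a'})^{m}\Bigr|
  =\Bigl|\frac12\sum_{i=0}^{m}(-1)^{i}\binom mi p_ip_{m-i}\Bigr|
  \ \preceq\ 2^{m-1}r\,\delta^{m}.
\]

The expansion of $\log\frac{\sinh(z/2)}{z/2}$ in terms of Bernoulli numbers gives
\[
  \sum_j\Theta_j=\exp\Bigl(h+\sum_{m=2,4,\dots}\frac{\beta_m}{m}\Bigr),\qquad
  \beta_m=-\frac{B_m}{m!}\sum_{a<a'}(\tau_a-\tau_{a'})^{m}.
\]
From $|B_m|/m!\le4(2\pi)^{-m}$ we get $|\beta_m|\preceq2r(3h/r)^{m}$.
Differentiating the exponential with respect to the grading gives
\begin{equation}\label{eq:recursion}
  j\,\Theta_j=h\,\Theta_{j-1}+\sum_{m=2,4,\dots}\beta_m\Theta_{j-m}.
\end{equation}

We claim that $0\preceq h\Theta_{j-1}\preceq2j\,\Theta_j$ for $1\le j\le k$.
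Assume this for all smaller $j$. Then $\Theta_0,\dots,\Theta_{j-1}\in\cN$, and
$h^{m-1}\Theta_{j-m}\preceq(2j)^{m-1}\Theta_{j-1}$. With $z=6j/r\le3/40$ it
follows that
\[
  \Bigl|\sum_{m=2,4,\dots}\beta_m\Theta_{j-m}\Bigr|
  \ \preceq\ \sum_{m=2,4,\dots}6z^{m-1}\,h\Theta_{j-1}
  =\frac{6z}{1-z^{2}}\,h\Theta_{j-1}\ \preceq\ \tfrac12\,h\Theta_{j-1}.
\]
By \eqref{eq:recursion}, the claim holds for $j$.

Therefore $\Theta_k\succeq h^{k}/(2^{k}k!)$ on $Z$. Lemma~\ref{lem:rr} and
\eqref{eq:big} now give
\[
  a_{D-k}\ \ge\ (4\sigma)^{-k}\binom Dk\,a_D .
\]
By Lemma~\ref{lem:limit} this inequality extends to all nonzero feasible data.
The zero datum has polynomial $1$, and an infeasible datum has polynomial $0$.
\qed

\section{Proof of Theorem~\ref{thm:bundle}}\label{sec:bundle}

Counting sections will show that certain binomial sums of characteristic
numbers lie between $0$ and $2$. This is a weak bound for each sum. The next
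lemma turns it into a strong bound for the individual terms, using the fact
that $\Phi$ is even.

\begin{lemma}\label{lem:analytic}
Let $n$ be large, and let $u_0,\dots,u_n$ be real numbers with $u_m=0$ for odd
$m$. Suppose that the sums $s_j=\sum_m\binom jm u_m$ satisfy $|s_j|\le2$ for
$0\le j\le n$. Put $R=(\log n)/2\pi$. Then
\[
  |u_m|\le C_2\,R^{-m}\log R\qquad(1\le m\le\log n),
\]
where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $m$ is even. Consider the rational function
\[
  \varphi(z)=\sum_{j=0}^{n}\frac{s_j\,z^{j}}{(1+z)^{j+1}} .
\]
Since $\sum_{j\ge i}\binom ji z^{j}(1+z)^{-j-1}=z^{i}$ near $0$, we have
$\varphi(z)=\sum_{i\le n}u_iz^{i}+O(z^{n+1})$. So
$\Delta(z)=\varphi(z)-\varphi(-z)$ vanishes to order at least $n+1$ at $0$.

For $\operatorname{Re}z\ge-\frac12$ we have $|z|\le|1+z|$ and $|1+z|\ge\frac12$,
whence $|\varphi(z)|\le4(n+1)$. Thus $|\Delta|\le8(n+1)$ on the strip
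$|\operatorname{Re}z|<\frac12$, which $\tan(\pi z/2)$ maps conformally onto the
unit disc. The Schwarz lemma gives
\[
  |\Delta(iy)|\le8(n+1)\tanh(\pi y/2)^{n+1}\qquad(y>0).
\]
For $0<y\le R$ the hyperbolic tangent is at most $2y$, and also at most
$1-e^{-\pi R}=1-n^{-1/2}$. Use the first bound for $m+1$ factors and the second
for the others, of which there are at least $n/2$. Then
\begin{equation}\label{eq:jump}
  \int_0^{R}|\Delta(iy)|\,y^{-m-1}\,dy\ \le\ 8(n+1)\,2^{m+1}R\,e^{-\sqrt n/2}\ \le\ R^{-m}
\end{equation}
for large $n$, uniformly in $m\le\log n$.

Write $u_m$ as a Cauchy integral of $\varphi(z)z^{-m-1}$ over a circle of radius
$\varepsilon$. On the left half of the circle replace $\varphi(z)$ by
$\varphi(-z)$. The error tends to $0$ with $\varepsilon$, and the two halves now
contribute equally because $m$ is even. Move the right half out to radius $R$
inside the closed right half-plane. Letting $\varepsilon\to0$, we obtain
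\[
  \pi i\,u_m=\int_{|z|=R,\ \operatorname{Re}z\ge0}\varphi(z)\,z^{-m-1}\,dz
  -\int_0^{iR}\Delta(z)\,z^{-m-1}\,dz .
\]
At $z=Re^{i\theta}$ with $|\theta|\le\pi/2$, summing a geometric series gives
\[
  |\varphi(z)|\le\frac{2}{|1+z|-|z|}\le\frac{2(2R+1)}{1+2R\cos\theta}.
\]
The integral of the right side over $\theta$ is $O(\log R)$. Together with
\eqref{eq:jump} this proves the lemma.
\end{proof}

Now let $Z,E,Y$ be as in Theorem~\ref{thm:bundle}. Adding a small ample class to
$Y$ preserves the hypothesis, and the conclusion passes to the limit. So we may
assume that $Y$ is ample. Fix an integer $J\ge1$ and put $\kappa=9J$. Let
$\Psi_m$ be the part of degree $m$ of $\Phi(2x)^{J}$, evaluated at the Chern
roots of $E$. Define
\[
  u_m=\frac{m!\;\Psi_m\cdot Y^{n-m}}{\kappa^{m}\,Y^{n}},\qquad
  s_j=\sum_m\binom jm u_m .
\]

\begin{lemma}\label{lem:sections}
We have $0\le s_j\le2$ for $0\le j\le n$.
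\end{lemma}

\begin{proof}
Clearly $s_0=1$, so let $j\ge1$. Let $\cV_N$ be the $J$th tensor power of the
bundle associated with $E$ by the irreducible representation of
$\mathrm{PGL}_r$ of highest weight $2N\rho$. By Weyl's formula this
representation has character
\begin{equation}\label{eq:weyl}
  \prod_{a<a'}\ \sum_{i=-N}^{N}e^{i(x_a-x_{a'})} .
\end{equation}
Hence $\ch_m(\cV_N)=\rk(\cV_N)\,N^{m}\bigl(\Psi_m+o(1)\bigr)$ as $N\to\infty$.

\emph{Lower bound.} Let $\pi$ be the projection to $Z$ from the $J$-fold fibre
product of the complete flag bundle of $E$. Let $\cL$ be the product, over the
$J$ factors, of the line bundles
$(\det E)^{r-1}\otimes\bigotimes_{a<r}(\det F_a)^{-2}$. It is $\pi$-ample, and
$\pi_*\cL^{N}=\cV_N$ with no higher direct images. On a curve, any subbundle
$F_a$ of rank $a$ satisfies $\deg F_a-\frac ar\deg E\le\xi_1+\dots+\xi_a$. So
$\cL$ has degree at least $-J\|\xi\|\ge-8J\,Y\cdot C$. Thus $\cL+8J\pi^*Y$ is
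nef, and $\cL+\kappa\pi^*Y$ is ample.

Choose $q$ with $qY$ very ample. Let $Z_j\subset Z$ be a general complete
intersection of dimension $j$ of members of $|qY|$. Serre vanishing and
Riemann--Roch give, for large divisible $N$,
\begin{equation}\label{eq:hzero}
  h^{0}\bigl(Z_j,\cV_N(N\kappa Y)\bigr)
  =\rk(\cV_N)\,\frac{(N\kappa)^{j}\,(Y^{j}\cdot Z_j)}{j!}\,\bigl(s_j+o(1)\bigr).
\end{equation}
In particular $s_j\ge0$.

\emph{Upper bound.} Cut $Z_j$ by $j-1$ more members of $|qY|$ to get a smooth
connected curve $C$. Put $\xi=\xi(C)$ and $d=Y\cdot C=q^{j-1}(Y^{j}\cdot Z_j)$.
The conormal bundle of $C$ in $Z_j$ is $\cO(-qY)^{\oplus(j-1)}$. Filtering
sections by their order of vanishing along $C$, we find
\[
  h^{0}\bigl(Z_j,\cV_N(N\kappa Y)\bigr)\ \le\
  \sum_{i\ge0}\binom{i+j-2}{i}\,h^{0}\bigl(C,\cV_N((N\kappa-iq)Y)\bigr),
\]
where only $i=0$ occurs if $j=1$.

In characteristic zero, tensor products and Schur functors preserve
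semistability \cite[Ch.~3]{HL}. So the Harder--Narasimhan slopes of $\cV_N|_C$,
with multiplicity, are the values at $\xi$ of the weights of the
representation. A semistable bundle $\mathcal G$ of slope $\vartheta$ on $C$ has
at most $\rk(\mathcal G)\max(\vartheta+1,0)$ independent sections. Also
\[
  \sum_{i\ge0}\binom{i+j-2}{i}\max(A-iqd,0)
  =\frac{A^{j}}{j!\,(qd)^{j-1}}+O(A^{j-1})\qquad(A\to\infty).
\]
Apply this with $A=N\kappa d+\vartheta+1$ for each slope $\vartheta$ of
$\cV_N|_C$. By \eqref{eq:weyl}, the distribution of $\vartheta/(N\kappa d)$
converges to that of
\[
  W=\frac1{\kappa d}\sum_{l=1}^{J}\sum_{a<a'}U_{l,a,a'}\,(\xi_a-\xi_{a'}),
\]
where the $U_{l,a,a'}$ are independent and uniform on $[-1,1]$. Both variables
are bounded in absolute value by $J\|\xi\|/\kappa d\le8/9$. Comparison with
\eqref{eq:hzero} gives $s_j\le\mathbb E(1+W)^{j}\le\mathbb E\,e^{jW}$.

Finally, $\mathbb E\,e^{zU}\le e^{z^{2}/6}$ for real $z$, and \eqref{eq:norm}
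gives $\sum_{a<a'}(\xi_a-\xi_{a'})^{2}\le\|\xi\|^{2}/(r-1)$. Since $j^{2}\le r$,
\[
  s_j\le\exp\Bigl(\frac{j^{2}J\,\|\xi\|^{2}}{6\kappa^{2}d^{2}(r-1)}\Bigr)
  \le\exp\Bigl(\frac{64\,j^{2}}{486\,(r-1)}\Bigr)\le2 .\qedhere
\]
\end{proof}

To finish the proof of Theorem~\ref{thm:bundle}, fix $1\le m\le\log n$. Let
$\psi(J)$ be the intersection number of $Y^{n-m}$ with the part of degree $m$ of
$\Phi(E)^{J}$. This is a polynomial in $J$ of degree at most $m$, with
$\psi(0)=0$ and $\psi(-1)=\Ah_m(E)\cdot Y^{n-m}$. For $J\ge1$ we have
$\Psi_m\cdot Y^{n-m}=2^{m}\psi(J)$, so Lemmas~\ref{lem:analytic}
and~\ref{lem:sections} give
\[
  |\psi(J)|\ \le\ \frac{(9J/2)^{m}}{m!}\;C_2R^{-m}(\log R)\,Y^{n}.
\]
The $(m+1)$st difference of $\psi$ vanishes, which means that
$\psi(-1)=\sum_{J=0}^{m}(-1)^{J}\binom{m+1}{J+1}\psi(J)$. Using
$m^{m}\le e^{m}m!$ we conclude that
\[
  |\psi(-1)|\le2C_2\,(9e/R)^{m}(\log R)\,Y^{n}.
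\]
As $R=(\log n)/2\pi$, this is the required bound. \qed

\section{Proof of Theorem~\ref{thm:expansion}}\label{sec:expansion}

By Lemma~\ref{lem:rr}, the coefficient $a_{D-k}$ is computed on a subvariety of
dimension $k$. Theorem~\ref{thm:bundle} is useful only in much larger
dimension. To gain dimensions, we write $V$ as a repeated integral of its own
derivatives, starting from a point where it vanishes to high order.

Let $r$ be large and $k\le\frac13\log r$, and put $\ell=\lfloor\sqrt r/2\rfloor$.
Fix a generic feasible $b$ in case (LR). List its $3(r-1)$ gaps in increasing
order, and let $\gamma>0$ be the one in position $\ell+k$. Define $y\in\ft^{3}$
by replacing each gap $g$ of $b$ with $\min(1,g/\gamma)$. All gaps of $y$ lie in
$[0,1]$, and all but at most $\ell+k\le r/8$ of them equal $1$. So
Lemma~\ref{lem:nef}(2) applies both to $y$ and to $2\rho-y$. Put
\[
  Y=[y],\qquad Q=\tfrac12[2\rho-y],\qquad\text{so that}\qquad h=\tfrac12Y+Q .
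\]

For $0\le u<\gamma$ all gaps of $b-uy$ are positive, and this point is generic
with finitely many exceptions. At $u=\gamma$ the point is dominant and at least
$\ell+k$ of its gaps vanish. Let $\Gamma$ be any homogeneous operator of degree
$k$. By Lemma~\ref{lem:volume}(2), the function $u\mapsto(\Gamma V)(b-uy)$ and
its first $\ell-1$ derivatives vanish at $u=\gamma$. Taylor's formula then reads
\begin{equation}\label{eq:taylor}
  (\Gamma V)(b)=\int_0^{\gamma}\frac{u^{\ell-1}}{(\ell-1)!}\,
  (Y^{\ell}\,\Gamma V)(b-uy)\,du .
\end{equation}

Let $2\le m\le k$ and $0\le i\le k-m$, and put $n=\ell+k-i$. Then
$\ell\le n\le\sqrt r$ and $m\le\log n$. Consider a rational $u$ for which
$b'=b-uy$ is generic and feasible. In the moduli space of $b'$, take the
subvariety $Z$ of dimension $\ell+k$ given by Lemma~\ref{lem:nef}. The class $Q$
is nef on $Z$, so it is a limit of ample rational classes. Cut $Z$ by $i$
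general members of a very ample multiple of such a class, apply
Theorem~\ref{thm:bundle} to the resulting $n$-fold, and pass to the limit. This
gives
\[
  \bigl|\Ah_m(E)\,Q^{i}\,Y^{n-m}\cdot Z\bigr|\le\eta_m\,Q^{i}\,Y^{n}\cdot Z,
  \qquad \eta_m=\Bigl(\frac{3C_0}{\log r}\Bigr)^{m}\log\log r .
\]
By Lemma~\ref{lem:volume}(3), this says that
\[
  \bigl|(\Ah_mQ^{i}Y^{n-m}V)(b')\bigr|\le\eta_m\,(Q^{i}Y^{n}V)(b').
\]
If $b'$ is generic and infeasible, both sides are zero. Both sides are
continuous, so the inequality holds along the whole segment. Inserting it in
\eqref{eq:taylor}, we obtain
\[
  \bigl|(\Ah_mQ^{i}Y^{k-m-i}V)(b)\bigr|\le\eta_m\,(Q^{i}Y^{k-i}V)(b).
\]

The numbers $(Q^{i}Y^{k-i}V)(b)$ are nonnegative for $0\le i\le k$, again by
Lemmas~\ref{lem:nef} and~\ref{lem:volume}(3). Expanding
$h^{k-m}=(\frac12Y+Q)^{k-m}$, we therefore have at $b$
\[
  \bigl|\Ah_mh^{k-m}V\bigr|
  \le2^{m}\eta_m\sum_{i=0}^{k-m}\binom{k-m}{i}Q^{i}\bigl(\tfrac12Y\bigr)^{k-i}V
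  \le2^{m}\eta_m\,h^{k}V .
\]
Since $\Ah_0=1$ and $\Ah_1=0$, Lemmas~\ref{lem:rr} and~\ref{lem:volume}(3) yield
\[
  \bigl|k!\,a_{D-k}-h^{k}V\bigr|
  \le\sum_{m=2}^{k}k^{m}\bigl|\Ah_mh^{k-m}V\bigr|
  \le(\log\log r)\sum_{m\ge2}\Bigl(\frac{6C_0k}{\log r}\Bigr)^{m}h^{k}V .
\]
For $k\le(\log r)/12C_0$ the last series is at most twice its first term. This
proves the estimate of Theorem~\ref{thm:expansion} for generic feasible $b$. In
addition, \eqref{eq:big} gives
\[
  h^{k}V\ge(2\sigma)^{-k}\,\frac{D!}{(D-k)!}\,V .
\]
Lemmas~\ref{lem:limit} and~\ref{lem:volume}(1) extend the estimate to all
feasible triples, and the last inequality to all nonzero feasible triples. At
the zero triple, $h^kV\ge0$ by continuity. At an infeasible triple $a_{D-k}$ and
$h^kV$ both vanish. \qed

\section{The general frontier}\label{sec:frontier}

A linear range is the most that can be proved without proving everything.

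\begin{proposition}\label{prop:linear}
Suppose that a stretched LR polynomial for partitions with at most $r_0$ parts
has a negative coefficient. Then for every $r\ge r_0+3$ there is a triple with
at most $r$ parts and an index $k\le r_0r$ for which the coefficient of
$t^{D-k}$ is negative. The same holds for stretched Kostka polynomials.
\end{proposition}

\begin{proof}
Let $P_0$ be the given polynomial, with $[t^{e}]P_0<0$. Choose a datum with
$r-r_0$ positive parts in each partition whose polynomial $P_1$ has the maximal
degree $D_1=\binom{r-r_0-1}{2}$. Multiply it by a large integer $N$, and append
the parts of the given datum. For large $N$ the results are partitions. The
Horn inequality for the first $r-r_0$ rows is an equality, as is the dominance
inequality in the Kostka case. Hence the new polynomial factors as
$P_1(Nt)P_0(t)$ \cite{KTT09}. Its coefficient of $t^{D_1+e}$ is
\[
  N^{D_1}\bigl([t^{D_1}]P_1\cdot[t^{e}]P_0+O(1/N)\bigr),
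\]
which is negative for large $N$. Finally, $D-D_1-e\le r_0r$.
\end{proof}

For Kostka numbers this leaves two possibilities. Either
Conjecture~\ref{conj:ktt} holds in full, or the number of leading coefficients
that are always nonnegative in rank $r$ has exact order $r$, by
Theorem~\ref{thm:kostka} and Proposition~\ref{prop:linear}.

For LR coefficients we have not reached the linear range in general.
Theorem~\ref{thm:kostka} gives it when every gap of $\mu$ is at least $\lam_1$,
since then $c^{t\nu}_{t\lam,t\mu}$ is the multiplicity of the weight
$t(\nu-\mu)$ in the representation of highest weight $t\lam$. For arbitrary
triples the logarithm in Theorem~\ref{thm:main} comes from
Lemma~\ref{lem:analytic}. If Theorem~\ref{thm:bundle} held with a power of $n$
in place of $\log n$, for $m$ up to a power of $n$, then
Section~\ref{sec:expansion} would give a range $k\le r^{\varepsilon}$. We have
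not optimized the constants, and in small rank Theorem~\ref{thm:main} adds
nothing to \cite{Ferudun}. Note also that our theorems count down from the
maximal degree $D$. They do not address the leading coefficients of a
polynomial whose degree is far below $D$.

\end{document}
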